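# A short proof of global well-posedness for the stochastic cubic NLS on $\mathbb R^3$ below the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung, Li and Oh proved that the defocusing cubic Schrödinger equation on $\mathbb R^3$ with additive noise in $H^s$ is globally well-posed in $H^s$ for $s>5/6$. We give a short proof, which also covers $s=5/6$. In place of the $I$-method, we bound the ordinary energy of the mollified solution at all small scales at once. This takes one Taylor expansion, one Strichartz estimate and Itô's formula.

## 1. Introduction

Consider
$$
i\partial_tu+\Delta u=|u|^2u+\phi\xi,\qquad u(0)=u_0,\qquad x\in\mathbb R^3. \tag{1}
$$
Here $\phi\in \mathrm{HS}(L^2;H^s)$ is a Hilbert–Schmidt operator and $\xi=\partial_tW$ is space-time white noise. Thus $W=\sum_k\beta_ke_k$, where $(e_k)$ is an orthonormal basis of $L^2$ and the $\beta_k$ are independent complex Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions. We consider $t\ge0$; negative times reduce to this case through $u(t)\mapsto\overline{u(-t)}$.

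Put $S(t)=e^{it\Delta}$ and $F(u)=|u|^2u$. Equation (1) is understood in the mild form
$$
u(t)=z(t)-i\int_0^tS(t-t')F(u(t'))\,dt', \tag{2}
$$
where
$$
z(t)=S(t)u_0+\Psi(t),\qquad \Psi(t)=-i\int_0^tS(t-t')\phi\,dW(t').
$$
For a compact interval $J$, let $X(J)=C(J;H^s)\cap L^2(J;W^{s,6})$, where $W^{s,p}=\langle\nabla\rangle^{-s}L^p$. Write $X_T=X([0,T])$.

**Theorem.** *Let $s\ge 5/6$ and $\phi\in\mathrm{HS}(L^2;H^s)$. Let $u_0\in H^s(\mathbb R^3)$ be deterministic or, more generally, $\mathcal F_0$-measurable. There is an adapted process $u$ such that, almost surely, for every $T>0$:*

1. *$u\in X_T$, and $u$ solves (2) on $[0,T]$;*
2. *$u$ is the only solution of (2) in $C([0,T];H^s)$;*
3. *with the noise path fixed, the data-to-solution map is defined and Lipschitz from a neighbourhood of $u_0$ in $H^s$ into $X_T$.*

### Previous results

De Bouard and Debussche [6] proved global well-posedness for $s=1$. Cheung, Li and Oh [2, Theorem 1.1] proved it for $s>5/6$. To my knowledge, this is the best previous result for (1), and theirs is its only proof.

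Their proof adapts the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [3], who obtained the same range for $\phi=0$. The deterministic range has been improved several times since, most recently to $s>1/2$ by Su and Zhao [13]. None of these global results is used below.

### What is new

The main contribution is the proof. The argument in [2] uses:

- the $I$-operator and a local theory for the transformed equation in $X^{s,b}$ spaces with $b<1/2$;
- quartic and sextic frequency case analyses, partly imported from [3];
- a rescaling of the solution and the noise, and a summation over intervals of local existence;
- a separate mass bound.

All of these are dispensed with here. The proof also gives the endpoint $s=5/6$ and treats all $s\ge5/6$ together. We do not pursue the growth bound that [2] records in a remark.

The idea is to propagate, for all dyadic $r\le\varepsilon$, the bound
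$$
\text{energy of $u$ mollified at scale } r\ \le\ r^{-1/3}.
$$
As $\varepsilon\to0$, the data and the noise use up a vanishing fraction of this allowance. The nonlinearity uses up a fraction at most $C_0t+o(1)$ by time $t$, where $C_0$ is an absolute constant. So every solution lives for a time independent of the data and the noise, and is therefore global.

### Sources of ideas

The cancellation in Lemma 4 is that of Constantin, E and Titi [4] from their work on Onsager's conjecture. Ma, Miao, Song and Zheng [11] use it for deterministic NLS, with an $I$-operator built by averaging heat kernels over dyadic scales. Keeping the scales separate avoids the additional commutator that this averaging produces.

Lemma 5 is an elementary instance of a long-time Strichartz estimate in the spirit of Dodson [7]. Applying Itô's formula to an energy up to a stopping time follows [6, 2]. The local theory in Section 2 is standard [9, 6, 12], and we include its proof for completeness.

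## 2. Standard tools and local theory

Write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and $\delta_hf=f(\cdot-h)-f$. Besides Itô calculus in Hilbert spaces [5, Chapter 4], we use the following facts.

**Strichartz estimates** [10]. Let each of $(q,p)$ and $(\tilde q,\tilde p)$ be one of $(\infty,2)$, $(8/3,4)$, $(2,6)$. Uniformly in $J=[a,b]$,
$$
\Big\|S(t-a)f+\int_a^tS(t-t')g(t')\,dt'\Big\|_{L^q(J;L^p)}\lesssim\|f\|_2+\|g\|_{L^{\tilde q'}(J;L^{\tilde p'})}. \tag{3}
$$
The function on the left belongs to $C(J;L^2)$.

**Fractional Leibniz rule** [8]. For $s>0$ and exponents in $(1,\infty)$ with $1/p=1/p_j+1/q_j$,
$$
\|fg\|_{W^{s,p}}\lesssim\|f\|_{W^{s,p_1}}\|g\|_{q_1}+\|f\|_{p_2}\|g\|_{W^{s,q_2}}.
$$

**Embeddings.** We have $\dot H^1\subset L^6$ and $H^{3/4}\subset L^3\cap L^4$. The embedding $W^{5/6,6}\subset B^{5/6}_{6,\infty}$ [1, §6.2] gives
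$$
\|\delta_hf\|_6\lesssim|h|^{5/6}\|f\|_{W^{5/6,6}}. \tag{4}
$$

Splitting each $\beta_k$ into its real and imaginary parts, we write
$$
-i\phi\,dW=\sum_ng_n\,dB_n,\qquad \sum_n\|g_n\|_{H^s}^2<\infty,
$$
with independent standard real Brownian motions $B_n$.

**Lemma 1.** *Almost surely, $z\in X_T$ for all $T$.*

*Proof.* For $S(t)u_0$ this follows from (3). The process $S(-t)\Psi(t)$ is a continuous $H^s$-valued martingale, so $\Psi$ is continuous in $H^s$.

For fixed $t$ and almost every $x$, the variable $\langle\nabla\rangle^s\Psi(t,x)$ is a centred Gaussian with second moment
$$
V(x)=\sum_n\int_0^t|S(t')\langle\nabla\rangle^sg_n(x)|^2\,dt'.
$$
Its sixth moment is $O(V(x)^3)$. By Minkowski's inequality and (3),
$$
\big(\mathbb E\|\Psi(t)\|_{W^{s,6}}^6\big)^{1/3}\lesssim\|V\|_3\le\sum_n\int_0^t\|S(t')g_n\|_{W^{s,6}}^2\,dt'\lesssim\sum_n\|g_n\|_{H^s}^2.
$$
Hence $\mathbb E\|\Psi\|_{L^2([0,T];W^{s,6})}^2<\infty$. ∎

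**Lemma 2.** *Let $z$ be any function that belongs to $X_T$ for all $T$. Then (2) has a maximal solution $u$ on an interval $[0,T^*)$, with $T^*>0$ and $u\in X_T$ for all $T<T^*$. For such $T$, the solution is unique in $C([0,T];H^s)$, and the map $z\mapsto u$ is defined and Lipschitz near $z$ in $X_T$. Moreover,*
$$
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|u(t)\|_4=\infty. \tag{5}
$$

*Proof.* On $J=[a,b]$, equation (2) reads $u=z_a+Nu$, where
$$
z_a(t)=z(t)+S(t-a)(u(a)-z(a)),\qquad Nu(t)=-i\int_a^tS(t-t')F(u)\,dt'.
$$
By interpolation, $X(J)\subset L^{8/3}(J;W^{s,4})$. Estimate the nonlinearity in $L^{8/5}(J;W^{s,4/3})$, using the Leibniz rule with all three spatial exponents equal to $4$ and Hölder's inequality in time. Then (3) and $H^s\subset L^4$ give
$$
\|Nu\|_{X(J)}\lesssim|J|^{1/4}\|u\|_{L^\infty(J;L^4)}^2\|u\|_{X(J)}, \tag{6}
$$
$$
\|Nu-Nv\|_{X(J)}\lesssim|J|^{1/4}\big(\|u\|_{X(J)}+\|v\|_{X(J)}\big)^2\|u-v\|_{X(J)}.
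$$
The contraction principle yields a solution, Lipschitz in $z_a$, for a time that depends only on an upper bound for $\|z_a\|_{X([a,a+1])}$. Iterating gives a maximal solution, with $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$. Finitely many such steps give the Lipschitz dependence on $[0,T]$.

If $u,v\in C(J;H^s)$ are solutions with $u(a)=v(a)$, then (3) gives
$$
\|u-v\|_{L^{8/3}L^4}\lesssim|J|^{1/4}\big(\|u\|_{L^\infty L^4}+\|v\|_{L^\infty L^4}\big)^2\|u-v\|_{L^{8/3}L^4}.
$$
So $u=v$ on short intervals, and uniqueness follows.

Finally, suppose that $T^*<\infty$ and $\|u(t)\|_4$ is bounded. For $a$ close to $T^*$, (6) gives $\|u\|_{X([a,b])}\le2\|z_a\|_{X([a,T^*])}$ for all $b\in(a,T^*)$. This contradicts the blow-up of the $H^s$ norm. ∎

We apply Lemma 2 path by path. The condition $T^*>t$ is an open condition on $z|_{[0,t]}\in X_t$, and under it $u|_{[0,t]}$ is a continuous function of $z|_{[0,t]}$. Thus $T^*$ is a stopping time and $u$ is adapted. It remains to prove that $T^*=\infty$ almost surely.

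## 3. Mollified energies

This section is deterministic. Fix an even function $\rho\in C_c^\infty(\{|x|<1\})$ with $\rho\ge0$ and $\int\rho=1$. Put
$$
\rho_r(x)=r^{-3}\rho(x/r),\qquad A_rf=\rho_r*f.
$$
**From now on, $r$ and $\varepsilon$ range over $\{1,\frac12,\frac14,\dots\}$, and all implicit constants depend only on $\rho$.**

The symbol of $A_r$ is $m(r\zeta)$, where $m(\zeta)=\int\rho(x)\cos(x\cdot\zeta)\,dx$. The function $m$ is Schwartz, and $m(\zeta)\ge1/2$ for $|\zeta|\le1$. Define
$$
E(v)=\tfrac12\|\nabla v\|_2^2+\tfrac14\|v\|_4^4,\qquad Q_\varepsilon(f)=\sup_{r\le\varepsilon}r^{1/3}E(A_rf).
$$
Since $\sum_r(r|\zeta|)^{1/3}m(r\zeta)^2\lesssim1$, Plancherel's theorem and Sobolev's inequality give
$$
\sum_rr^{1/3}\|\nabla A_rf\|_2^2\lesssim\|f\|_{H^{5/6}}^2,\qquad \|A_rf\|_4\le\|f\|_4\lesssim\|f\|_{H^{5/6}}. \tag{7}
$$
It follows that the functions $f\mapsto r^{1/3}E(A_rf)$ are Lipschitz on bounded subsets of $H^{5/6}$, uniformly in $r$, and tend to zero pointwise as $r\to0$. Therefore
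$$
Q_\varepsilon\text{ is continuous on }H^{5/6},\qquad \lim_{\varepsilon\to0}Q_\varepsilon(f)=0\quad\text{for every }f\in H^{5/6}. \tag{8}
$$

We first record what a bound on $Q_\varepsilon$ controls.

**Lemma 3.** *Let $f\in H^{5/6}$ and $Q_\varepsilon(f)\le1$. For $|h|\le r\le\varepsilon$ and $k=1,2,3$,*
$$
\|\delta_hf\|_2\lesssim r^{5/6},\qquad \|\nabla^kA_rf\|_2\lesssim r^{5/6-k},\qquad \|f-A_\varepsilon f\|_{H^{3/4}}\lesssim\varepsilon^{1/12}.
$$
*Moreover, $\|f\|_4\lesssim\varepsilon^{-1/12}$.*

*Proof.* For every $r\le\varepsilon$, the lower bound on $m$ gives
$$
\int_{|\zeta|\le1/r}|\zeta|^2|\hat f|^2\lesssim r^{-1/3},\qquad\text{and hence}\qquad\int_{1/(2r)<|\zeta|\le1/r}|\hat f|^2\lesssim r^{5/3}.
$$
The symbol of $\delta_h$ is bounded by $\min(2,r|\zeta|)$. Use the first bound on $\{|\zeta|\le1/r\}$ and the second on each dyadic shell outside this ball. For $a\in\{0,3/4\}$ we obtain
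$$
\|\delta_hf\|_{H^a}^2\lesssim r^{2-2a}r^{-1/3}+\sum_{j\ge1}(2^{-j}r)^{5/3-2a}\lesssim r^{5/3-2a}.
$$
The three stated bounds follow from this and the identities
$$
\nabla^kA_rf=\int\nabla^k\rho_r(h)\,\delta_hf\,dh,\qquad A_\varepsilon f-f=\int\rho_\varepsilon(h)\,\delta_hf\,dh.
$$
The last claim follows from $\|A_\varepsilon f\|_4^4\le4\varepsilon^{-1/3}$ and $H^{3/4}\subset L^4$. ∎

Let $G(v)=-\Delta v+F(v)$ be the gradient of $E$. Define the commutator and the energy flux at scale $r$ by
$$
K_r(f)=A_rF(f)-F(A_rf),\qquad \Pi_r(f)=\langle G(A_rf),-iK_r(f)\rangle.
$$
As (11) below shows, $\Pi_r(u)$ is the time derivative of $E(A_ru)$ when there is no noise.

**Lemma 4.** *If $f\in H^{5/6}$, $Q_\varepsilon(f)\le1$ and $r\le\varepsilon$, then*
$$
|\Pi_r(f)|\lesssim r^{-4/3}\int\rho_r(h)\|\delta_hf\|_6^2\,dh.
$$

*Proof.* Put $v=A_rf$ and $d_h=f(\cdot-h)-v$. Pointwise in $x$,
$$
F(v+d_h)-F(v)=2|v|^2d_h+v^2\overline{d_h}+O\big(|v||d_h|^2+|d_h|^3\big).
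$$
Average this against $\rho_r(h)\,dh$. The linear terms vanish because $\int\rho_r(h)d_h\,dh=0$, so
$$
|K_r(f)|\lesssim\int\rho_r(h)\big(|v|+|d_h|\big)|d_h|^2\,dh.
$$
By Hölder's inequality,
$$
|\Pi_r(f)|\lesssim\int\rho_r(h)\Big(\|G(v)\|_2\|v\|_6+\|G(v)\|_6\|d_h\|_2\Big)\|d_h\|_6^2\,dh. \tag{9}
$$
Lemma 3 and $\dot H^1\subset L^6$ give $\|v\|_6\lesssim r^{-1/6}$ and
$$
\begin{aligned}
\|G(v)\|_2&\le\|\Delta v\|_2+\|v\|_6^3\lesssim r^{-7/6}+r^{-1/2}\lesssim r^{-7/6},\\
\|G(v)\|_6&\lesssim\|\nabla\Delta v\|_2+\|v\|_6^2\|\nabla v\|_6\lesssim r^{-13/6}+r^{-3/2}\lesssim r^{-13/6}.
\end{aligned}
$$
Since $d_h=\delta_hf-\int\rho_r(h')\delta_{h'}f\,dh'$, we also have
$$
\|d_h\|_2\lesssim r^{5/6}\quad(|h|\le r),\qquad \int\rho_r(h)\|d_h\|_6^2\,dh\le4\int\rho_r(h)\|\delta_hf\|_6^2\,dh.
$$
Both products in the parentheses of (9) are therefore $O(r^{-4/3})$, and the lemma follows. ∎

One Strichartz estimate now bounds the total flux.

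**Lemma 5.** *There are constants $C_0\ge1$ and $\varepsilon_0>0$, depending only on $\rho$, with the following property. Let $\varepsilon\le\varepsilon_0$ and $0\le\tau\le1$. Suppose that $u\in X_\tau$ solves (2) and $Q_\varepsilon(u(t))\le1$ for $0\le t<\tau$. Put $Z=\|z\|_{L^2([0,1];W^{5/6,6})}$. Then*
$$
\sup_{r\le\varepsilon}\ r^{1/3}\int_0^\tau|\Pi_r(u(t))|\,dt\le C_0\big(\tau+\varepsilon^{2/3}Z^2\big).
$$

*Proof.* Let $|h|\le r\le\varepsilon$. In the pointwise bound
$$
|\delta_hF(u)|\lesssim\big(|u|^2+|u(\cdot-h)|^2\big)|\delta_hu|,
$$
split $u=A_\varepsilon u+(u-A_\varepsilon u)$ inside the parentheses. At each time $t<\tau$, Hölder's inequality and Lemma 3 give
$$
\begin{aligned}
\|\delta_hF(u)\|_{6/5}&\lesssim\|A_\varepsilon u\|_6^2\|\delta_hu\|_2+\|u-A_\varepsilon u\|_3^2\|\delta_hu\|_6\\
&\lesssim\varepsilon^{-1/3}r^{5/6}+\varepsilon^{1/6}\|\delta_hu\|_6.
\end{aligned}
$$
Let $Y=\|\delta_hu\|_{L^2([0,\tau];L^6)}$, which is finite because $u\in X_\tau$. Apply $\delta_h$ to (2). Using (4) for $z$, and (3) with both pairs equal to $(2,6)$, we get
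$$
Y\lesssim r^{5/6}Z+\tau^{1/2}\varepsilon^{-1/3}r^{5/6}+\varepsilon^{1/6}Y.
$$
If $\varepsilon_0$ is small, the last term can be absorbed, so $Y^2\lesssim r^{5/3}(Z^2+\tau\varepsilon^{-2/3})$. Lemma 4 and Fubini's theorem now give
$$
r^{1/3}\int_0^\tau|\Pi_r(u)|\,dt\lesssim r^{2/3}\big(Z^2+\tau\varepsilon^{-2/3}\big)\le\varepsilon^{2/3}Z^2+\tau.\qquad∎
$$

## 4. Proof of the theorem

Put $T_0=1/(2C_0)$. This number does not depend on $u_0$ or $\phi$. We show that $T^*>T_0$ almost surely.

**Step 1: stopping.** For $\varepsilon\le\varepsilon_0$, define the stopping time
$$
\tau=T_0\wedge T^*\wedge\inf\{t\in[0,T^*):Q_\varepsilon(u(t))\ge1\},\qquad\inf\emptyset=\infty.
$$
For $t<\tau$ we have $Q_\varepsilon(u(t))<1$, so $\|u(t)\|_4\lesssim\varepsilon^{-1/12}$ by Lemma 3. Hence $\tau<T^*$ by (5). Since $Q_\varepsilon(u(t))$ is continuous in $t$ by (8),
$$
T^*\le T_0\quad\Longrightarrow\quad Q_\varepsilon(u(\tau))\ge1. \tag{10}
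$$

**Step 2: Itô's formula.** Fix $r\le\varepsilon$ and put $v=A_ru$. The operator $A_r$ maps $L^2$ and $L^{4/3}$ boundedly into $H^3$, and $F(u)\in C([0,\tau];L^{4/3})$. So the mollified version of (2) holds in $H^3$, and its differential form holds in $H^1$ up to time $\tau$:
$$
dv=-i\big(G(v)+K_r(u)\big)\,dt+\sum_nA_rg_n\,dB_n.
$$
The energy is a continuous polynomial on the real Hilbert space $H^1$, so Itô's formula applies directly. Since $\langle G(v),iG(v)\rangle=0$, it gives
$$
E(v(\tau))=E(A_ru_0)+\int_0^\tau\Pi_r(u)\,dt+D_r+M_r, \tag{11}
$$
where
$$
D_r=\frac12\sum_n\int_0^\tau E''(v)[A_rg_n,A_rg_n]\,dt,\qquad M_r=\sum_n\int_0^\tau E'(v)[A_rg_n]\,dB_n.
$$

**Step 3: the noise terms.** For $t<\tau$ we have $E(v)\le r^{-1/3}$. Hence, for every $g\in H^1$,
$$
\begin{aligned}
|E'(v)[g]|&\le\|\nabla v\|_2\|\nabla g\|_2+\|v\|_4^3\|g\|_4\lesssim r^{-1/6}\|\nabla g\|_2+r^{-1/4}\|g\|_4,\\
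|E''(v)[g,g]|&\le\|\nabla g\|_2^2+3\|v\|_4^2\|g\|_4^2\lesssim\|\nabla g\|_2^2+r^{-1/6}\|g\|_4^2.
\end{aligned}
$$
Define the deterministic numbers
$$
q_r=\sum_n\Big(r^{1/3}\|\nabla A_rg_n\|_2^2+r^{1/6}\|A_rg_n\|_4^2\Big).
$$
The preceding bounds, the Itô isometry and $\tau\le1$ give
$$
r^{1/3}|D_r|\lesssim q_r,\qquad \mathbb E\,|r^{1/3}M_r|^2\lesssim q_r.
$$
By (7), $\sum_rq_r\lesssim\sum_n\|g_n\|_{H^{5/6}}^2<\infty$. Bounding each supremum by a sum, we obtain
$$
\mathbb E\sup_{r\le\varepsilon}r^{1/3}|D_r|+\mathbb E\sup_{r\le\varepsilon}|r^{1/3}M_r|^2\lesssim\sum_{r\le\varepsilon}q_r\longrightarrow0\qquad(\varepsilon\to0). \tag{12}
$$

**Step 4: conclusion.** Multiply (11) by $r^{1/3}$ and take the supremum over $r\le\varepsilon$. Lemma 5 and $C_0\tau\le1/2$ give
$$
Q_\varepsilon(u(\tau))\le\tfrac12+R_\varepsilon,\qquad R_\varepsilon=Q_\varepsilon(u_0)+C_0\varepsilon^{2/3}Z^2+\sup_{r\le\varepsilon}r^{1/3}\big(|D_r|+|M_r|\big).
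$$
The three terms of $R_\varepsilon$ tend to zero in probability, by (8), Lemma 1 and (12) respectively. By (10),
$$
\mathbb P(T^*\le T_0)\le\mathbb P\big(R_\varepsilon\ge\tfrac12\big)\longrightarrow0\qquad(\varepsilon\to0).
$$
The left side does not depend on $\varepsilon$, so $T^*>T_0$ almost surely.

Now apply this conclusion with the initial datum $u(T_0)$, the filtration $(\mathcal F_{T_0+t})$ and the Brownian motions $B_n(T_0+t)-B_n(T_0)$. It gives $T^*>2T_0$ almost surely. By induction, $T^*=\infty$ almost surely. All assertions of the theorem now follow from Lemma 2, since $z\in X_T$ depends affinely and continuously on $u_0\in H^s$. ∎
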